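# Proportional in Expectation and Almost Maximin Fair in Every Outcome

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Ezra and Feige showed that a lottery over allocations of indivisible goods can give every additive agent her proportional share in expectation and half of her maximin share (MMS) in every outcome. They asked whether one half can be substantially improved. Using the block-matchings of Feige and Grinberg, we show that with many agents both shares can be guaranteed simultaneously up to a factor $1-o(1)$. If proportionality must hold exactly, we improve $1/2$ to $2/3$ for every number of agents, and we show that no ratio above $11/12$ is possible for any $n\ge3$.

## 1. Introduction

A set $N$ of $n$ agents has nonnegative additive valuations $v_i$ on a set $M$ of $m$ indivisible goods. The *proportional share* of agent $i$ is $\mathrm{PS}_i=v_i(M)/n$. Her *maximin share* $\mathrm{MMS}_i\le \mathrm{PS}_i$ is the maximum, over partitions of $M$ into $n$ bundles, of her value for the worst bundle.

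A lottery over allocations $(A_i)_{i\in N}$ is *ex-post $\rho$-MMS* if $v_i(A_i)\ge\rho\,\mathrm{MMS}_i$ for all $i$ in every outcome. It is *ex-ante $\alpha$-proportional* if $\mathbb E\,v_i(A_i)\ge\alpha\,\mathrm{PS}_i$ for all $i$. We omit $\alpha$ when it equals 1.

### Previous results

Babaioff, Ezra and Feige [2] constructed ex-ante proportional, ex-post $1/2$-MMS lotteries and asked for a substantially better ratio. To our knowledge, $1/2$ has remained the best ratio for general $n$. The closest results are these.

- For three agents, Babaioff and Frosh [3] obtain $9/10$.
- Akrami, Garg, Sharma and Taki [1] obtain $3/4$-MMS ex post, but their ex-ante guarantee is only a fraction of the MMS.
- Ezra and Garbuz [7] combine ex-ante proportionality with either the full MMS with probability $1-o(1)$ per agent, or the 1-out-of-$(n+o(n))$ maximin share in every outcome. Neither guarantee implies a positive fraction of the MMS in every outcome.

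With no ex-ante requirement, the best ratio valid for all $n$ is $7/9$, due to Huang and Zhou [11]. Feige and Grinberg [8], and independently Lin, Liu, Tao, Wu and Zhang [12], recently proved that the optimal ratio tends to 1 as $n\to\infty$. This gives no guarantee relative to $\mathrm{PS}_i$, which can exceed $\mathrm{MMS}_i$ by an arbitrary factor.

### New results

**Theorem 1.** For every $\delta\in(0,1)$ there is $n_\delta$ such that every instance with $n\ge n_\delta$ agents has a lottery that is ex-ante $(1-\delta)$-proportional and ex-post $(1-\delta)$-MMS. For fixed $\delta$, it can be sampled in polynomial time.

**Theorem 2.** Every instance has an ex-ante proportional, ex-post $2/3$-MMS lottery.

**Theorem 3.** For every $\rho\in(11/12,1]$ there is $\gamma>0$ such that, for every $n\ge3$, some $n$-agent instance has no lottery that is ex-post $\rho$-MMS and ex-ante $(1-\gamma/n)$-proportional.

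So the trade-off between the two shares vanishes in the limit, but the ex-ante loss in Theorem 1 cannot be removed, however large $n$ is. For $n=3$ and exact proportionality, the bound $11/12$ already follows from an example of Feige and Norkin [9]. Theorem 2 is an existence result. The optimal ratio under exact proportionality remains open within $[2/3,11/12]$.

### Techniques

The key idea of [8] is that two partitions into bundles of bounded size, over boundedly many types of goods, can be matched in blocks of bounded size. One *supplier* partition can then be converted into other agents' bundles, block by block. We also borrow from [8] the merging of small goods, the buffer zones, and the distinction between instances with and without slack.

In [8], blocks are formed for class representatives and serve to complete a partial allocation. We match each agent's own partition with the supplier's, and round so that blocks stay whole. Almost all agents then receive, in a weighted average sense, nearly the value of a uniformly random bundle of their own partition. That value is the proportional share. The proof does not use the main theorems of [8, 12].

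Theorem 2 has a separate proof by ascending utilities. It draws on envy-freeable allocations [10] and minimal envied sets [6].

## 2. Tools

Allocations may be partial, since unused goods can be handed out arbitrarily. Functions on goods or agents are extended additively to sets.

**Ordered instances.** An instance is *ordered* if $M=[m]$ and every $v_i$ is nonincreasing. Sorting each agent's values preserves both shares. Every allocation of the sorted instance can be converted efficiently into an allocation of the original instance that is at least as good for everyone [5]. This applies outcome by outcome, so we may sort whenever we wish.

**Minimax.** Let $\mathcal F$ be a finite family of allocations and let $b_i$ be targets. By the minimax theorem, a lottery on $\mathcal F$ with $\mathbb E\,v_i(A_i)\ge b_i$ for all $i$ exists if, for every probability vector $\lambda$ on $N$, some $A\in\mathcal F$ has $\sum_i\lambda_i(v_i(A_i)-b_i)\ge0$.

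**Deadlines.** Suppose each of several requests can be met by any available good up to its deadline. By Hall's theorem, all can be met by distinct goods if every prefix contains at least as many available goods as deadlines.

We use two facts about a nonnegative nonincreasing function $c$ on $[m]$, taken to be zero beyond $m$. Comparing each term with the $g$ neighbouring goods on either side gives

$$\frac{c(\{e>a+g\})}{g}\le\sum_{j\ge1}c(a+jg)\le\frac{c(\{e>a\})}{g}.\tag{1}$$

Summation by parts gives

$$|A\cap[y]|\ge\sum_{e\le y}\xi(e)-1\ \text{ for all }y\quad\Longrightarrow\quad c(A)\ge\sum_e\xi(e)c(e)-c(1).\tag{2}$$

**Lemma 4 (splitting).** Let $Y\subseteq[m]$, and let shares $f_j\ge0$ have sum at most 1. There are disjoint sets $Y_j\subseteq Y$ such that $Y_j$ contains at least $\lfloor f_jy\rfloor$ of the first $y$ goods of $Y$, for all $y\le|Y|$. Hence $c(Y_j)\ge f_jc(Y)-\max_{e\in Y}c(e)$ for every nonnegative nonincreasing $c$.

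*Proof.* For each integer $1\le a\le f_j|Y|$, give $j$ a request whose deadline is the $\lceil a/f_j\rceil$-th good of $Y$. The first $y$ goods contain $\sum_j\lfloor f_jy\rfloor\le y$ deadlines. The last claim is (2). ∎

Suppose goods come in a fixed number of types. The *pattern* of a bundle is the vector counting its goods of each type.

**Lemma 5 (block-matching [8]).** Fix $k$ and the number of types. There is a finite set of *shapes* with the following properties.

- A shape is a pair of multisets of patterns, of equal cardinality and with equal vector sums.
- Any two partitions of the same set into $n$ bundles of size at most $k$ can be cut into blocks of bundles and matched block to block, so that the patterns of each matched pair form a shape.

*Proof.* Consider all nonempty pairs of multisets of patterns of size at most $k$ that have equal cardinality and equal sums. View them as nonnegative integer vectors of fixed dimension. By Dickson's lemma, only finitely many are coordinatewise minimal. These are the shapes. The two partitions give one such pair. Subtracting a shape below it leaves another such pair or zero, and we repeat. ∎

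## 3. Reducing Theorem 1 to a welfare statement

**Proposition 6.** Let $q\ge30$ be an integer, let $\varepsilon=1/q$, and let $n$ be sufficiently large in terms of $q$. Consider an ordered instance with $m\le n^3$. Suppose each agent is given a number $\mu_i>0$ and a partition $B_{i1},\dots,B_{in}$ of $M$ such that, with $c_i(e)=\min\{1,v_i(e)/\mu_i\}$,

$$1\le c_i(B_{ij})\le3\quad\text{and}\quad v_i(B_{ij})\le1\qquad\text{for all }j.$$

Then for every probability vector $\lambda$ there is an allocation with

$$v_i(A_i)\ge(1-4\varepsilon)\mu_i\ \text{ for all }i,\qquad \sum_i\lambda_iv_i(A_i)\ge\sum_i\lambda_i\mathrm{PS}_i-6\varepsilon.$$

For fixed $q$, it can be found in polynomial time.

*Proof of Theorem 1 from Proposition 6.* Take $q=\lceil30/\delta\rceil$.

**Balancing.** Suppose an agent has a partition whose bundles are all worth at least $\mu\ge\mathrm{MMS}/2>0$. Shrink each bundle to a minimal set worth at least $\mu$. Return the removed goods one at a time, each to a currently poorest bundle. Every bundle is now worth at least $\mu$ and contains a good whose removal leaves value at most $\mathrm{MMS}$. In particular, $1\le c(B)\le3$ for every bundle $B$, where $c(e)=\min\{1,v(e)/\mu\}$.

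**Step 1: positive shares.** Add worthless goods so that $m\ge n$. Replace any zero valuation by a positive one. If $\mathrm{MMS}_i=0<\mathrm{PS}_i$, add $\varepsilon\mathrm{PS}_i/m$ to each value of agent $i$. This costs her at most $\varepsilon\mathrm{PS}_i$ ex ante, and her ex-post requirement was vacuous. Now all maximin shares are positive. Sort the instance.

**Step 2: few goods.** Keep the first $n^2$ goods, and merge the others according to their residue modulo $n^2$. Balancing with $\mu=\mathrm{MMS}_i$ gives $c(M)\le3n$. By (1), each merged good has $c$-value at most $3/n<1$, so it is worth at most $3\mathrm{MMS}_i/n$.

Merging lowers $\mathrm{MMS}_i$ by at most this amount. To see this, lay the merged goods along a line, with lengths equal to their values. Cut the line into $n$ pieces whose lengths are the values that her MMS bundles had outside $[n^2]$. Assign each merged good to the piece containing its left endpoint.

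Sort again. Now $m\le2n^2$.

**Step 3: no huge goods.** This step is in the spirit of [2]. Repeat the following while more than $\lceil n/2\rceil$ agents remain. Let $M'$ be the remaining goods, $e$ the first of them, and $n'$ the number of remaining agents. Call a remaining agent *eligible* if $v_i(e)\ge v_i(M')/n'$. If nobody is eligible, stop. Otherwise a uniformly random eligible agent leaves with $e$.

Removing one agent and one good never lowers another agent's maximin share. Hence each agent who leaves gets at least her maximin share.

Define an agent's potential as the value she received if she has left, and as $v_i(M')/n'$ otherwise. We have

$$\frac{v_i(M')}{n'}=\frac1{n'}\,v_i(e)+\Big(1-\frac1{n'}\Big)\frac{v_i(M'\setminus\{e\})}{n'-1}.$$

An eligible agent wins with probability at least $1/n'$, and an ineligible agent's potential increases. So no potential decreases in expectation.

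At the end, $n'\ge n/2$, and so $v_i(M')/n'\le2\mathrm{PS}_i$. Every remaining good is worth at most $2\mathrm{PS}_i$ to every remaining agent $i$, because either nobody is eligible or the best $\lfloor n/2\rfloor$ goods are gone.

**Step 4: the remaining instance.** For each remaining agent, Woeginger's approximation scheme [13] finds a partition whose worst value $\mu_i$ is at least $1-\varepsilon$ times her current maximin share. After balancing, every bundle is worth at most $4\mathrm{PS}_i$. Divide $v_i$ and $\mu_i$ by $4\mathrm{PS}_i$. Proposition 6 now applies.

By minimax, there is a lottery that gives each remaining agent at least $(1-4\varepsilon)\mu_i$ in every outcome and her potential minus $6\varepsilon$ in expectation, in the rescaled units. To compute one, run multiplicative weights [4] with Proposition 6 as the oracle. Payoffs lie in $[-1,n]$, so polynomially many rounds achieve loss $7\varepsilon$.

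Overall, the ex-ante factor is at least $1-28\varepsilon-\varepsilon$. The ex-post factor is at least $(1-4\varepsilon)(1-\varepsilon)(1-3/n)$. Both are at least $1-\delta$ for large $n$. ∎

## 4. Proof of Proposition 6

Constants in $O(\cdot)$ depend only on $q$, and $n$ is large. Note that $v_i\ge\mu_ic_i$, that $\mu_i\le\mathrm{PS}_i\le1$, and that every good is worth at most 1. We call $\lambda_i$ the *weight* of agent $i$.

A good is *large* for $i$ if $c_i(e)\ge\varepsilon$, and *small* otherwise. Her large goods form a prefix $[h_i]$. Each $B_{ij}$ contains at most $k:=3q$ of them, so $h_i\le kn$.

A bundle is *ample* for $i$ if it is worth at least $v_i(M\setminus Z)/n$ for some set $Z$ of at most $\varepsilon n$ goods. An ample bundle is worth at least $\mathrm{PS}_i-\varepsilon$. It is also worth at least $(1-\varepsilon)\mu_i$, because $Z$ meets at most $\varepsilon n$ of the bundles $B_{ij}$.

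### 4.1 A rounding framework

The framework has two parameters: a prefix $[h]$ and a size bound $s$.

Round $c_i(e)$ and $v_i(e)$ down to the grid $\{0\}\cup\{(\varepsilon/s)(1+\varepsilon)^j:j\ge0\}$. Call the resulting pair $(\tilde c_i(e),\tilde v_i(e))$ the *level* of $e$ for $i$. For $|D|\le s$,

$$\tilde c_i(D)\ge(1-\varepsilon)c_i(D)-\varepsilon,\qquad \tilde v_i(D)\ge(1-\varepsilon)v_i(D)-\varepsilon.\tag{3}$$

Let $Q=O(\log(2s))$ be twice the number of grid points in $[0,1]$. Each agent's level changes at most $Q$ times along $M$.

Cut $[h]$ from left to right into maximal intervals on which at most $n/4$ agents have a nonconstant level. Every interval but the last accounts for more than $n/4$ level changes, counting those at its right boundary. So there are at most $t:=4Q+1$ intervals. The *rank* of a good is its position within its interval.

A set $D_i\subseteq[h]$ makes one *request* for each $e\in D_i$. The request's deadline is the last good in the interval of $e$ that has the same level as $e$ for $i$. It can be met by any good of that interval up to the deadline. If all requests are met by distinct goods, then agent $i$ gets $c_i$-value at least $\tilde c_i(D_i)$ and $v_i$-value at least $\tilde v_i(D_i)$.

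**Lemma 7 (selection).** Suppose each agent of $N'\subseteq N$ has a finitely supported random *option*. The option specifies a set $D_i\subseteq[h]$, and $\Pr[e\in D_i]\le1/n$ for all $e$. Fix $d$ *statistics*, each a sum over $i\in N'$ of a function of $i$ and her option.

The distributions can be changed, without enlarging their supports or changing the expectation of any statistic, so that:

1. all but $d+O(t\log n)$ agents are *settled*, meaning that their option is deterministic;
2. for each interval $I$ and each $y<|I|$, at most $y/2$ requests of settled agents have their deadline among the first $y$ goods of $I$.

*Proof.* For each interval $I$ and each power of two $b\le2m$, add a statistic. It counts the requests for goods of rank at most $b$ in $I$ made by agents whose level is nonconstant on $I$. Its expectation is at most $b/4$. There are now $d'=d+O(t\log n)$ statistics.

Take a vertex of the polytope of distributions that preserve all these expectations. It has at most $|N'|+d'$ positive coordinates, so at most $d'$ agents are unsettled.

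A request whose deadline has rank at most $y<|I|$ comes from an agent whose level is nonconstant on $I$. It is therefore counted by the statistic with $y\le b<2y$. This proves part 2. ∎

**Lemma 8 (accounting).** An allocation satisfies the inequalities of Proposition 6 if the following hold.

- **(a)** The agents of a set $R$ with $\lambda(R)\le\varepsilon$ get $c_i(A_i)\ge1-4\varepsilon$.
- **(b)** A nonempty set $H$ consists of the heaviest agents outside $R$. Lemma 7 is applied to a set $N'$ disjoint from $R\cup H$. Initially $|D_i|\le s$ and $\mathbb E\min\{1,v_i(D_i)\}\ge\mathrm{PS}_i-2\varepsilon$. One statistic is the *score* $\sum_{i\in N'}\lambda_i\min\{1,v_i(D_i)\}$.
- **(c)** All but at most $\varepsilon|H|$ agents of $N'$ are *served*. A served agent is settled, has $c_i(D_i)\ge1-2\varepsilon$, and has all her requests met.
- **(d)** Every *leftover* agent, meaning one who is neither served nor in $R$, gets an ample bundle.

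*Proof.* By (3), a served agent gets $c_i(A_i)\ge1-4\varepsilon$ and $v_i(A_i)\ge\min\{1,v_i(D_i)\}-2\varepsilon$. So every agent gets at least $(1-4\varepsilon)\mu_i$.

Each agent of $N'$ has weight at most $1/|H|$. The unserved agents of $N'$ therefore contribute at most $\varepsilon$ to the expected score. Hence the served agents obtain weighted value at least $\sum_{i\in N'}\lambda_i(\mathrm{PS}_i-4\varepsilon)-\varepsilon$. Agents outside $N'\cup R$ get at least $\mathrm{PS}_i-\varepsilon$, and ignoring $R$ loses at most $\varepsilon$. The total loss is at most $6\varepsilon$. ∎

Let $\sigma(e)$ be the fraction of agents for whom $e$ is small, and put $L=\lceil\log^4n\rceil$. Call agent $i$ *rich* if $\sum_e\sigma(e)c_i(e)\ge L$.

### 4.2 Case 1: at least $L$ agents are rich

Here we create slack by having agents give up a few small goods.

Use $h=s=m$, so $t=O(\log n)$. The statistics will be the score and the number of requests in each interval. Let $d_0=O(\log^2n)$ be the resulting bound in Lemma 7(1), and put $K=\lceil\log^3n\rceil$.

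Let $R$ be the $K$ lightest rich agents, so that $\lambda(R)\le K/L\le\varepsilon$. Take $|H|=qd_0$ and $N'=N\setminus(R\cup H)$.

**Served agents.** Greedily split the small goods of each $B_{ij}$ into $4q$ possibly empty parts, each of $c_i$-value at most $2\varepsilon$. Agent $i\in N'$ forms $D_i$ by choosing $j$ uniformly and deleting a uniformly random part from $B_{ij}$. Then $c_i(D_i)\ge1-2\varepsilon$, and (b) holds. The expected number of requests for $e$ is at most $1-\xi(e)$, where

$$\xi(e)=\max\{K/n,\ \sigma(e)/(4q)\}\le1/2.$$

Apply Lemma 7. Set aside the set $Y$ defined by $|Y\cap[y]|=\lfloor\xi([y])\rfloor$ for all $y$.

Let $J$ be an initial segment of an interval. At most $|J|-\xi(J)$ requests of settled agents have their deadline in $J$. This follows from Lemma 7(2) if $J$ is a proper segment, and from the preserved statistic otherwise. Since $|Y\cap J|<\xi(J)+1$, the number of these requests is less than $|J\setminus Y|+1$. It is an integer, so it is at most $|J\setminus Y|$. Thus all settled agents can be served from $M\setminus Y$, and (c) holds.

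**The others.** At most $V=(q+1)d_0$ agents are leftover. Split $Y$ by Lemma 4, with share $1/(2K)$ for each agent of $R$ and share $1/(2V)$ for each leftover agent.

By (2), a rich agent has $c_i(Y)\ge L/(4q)-1$. Since $L/K\to\infty$, each agent of $R$ gets $c_i$-value at least 1. This is (a).

Put $g=\lfloor\varepsilon n\rfloor$. Since $K/V\to\infty$, a leftover agent gets at least $\lfloor yK/(2Vn)\rfloor\ge\lfloor y/g\rfloor$ goods from every prefix $[y]$. By (1), her bundle is worth at least $v_i(M\setminus[g])/g$, so it is ample. This is (d).

### 4.3 Case 2: fewer than $L$ agents are rich

Here there may be no slack, and we use block-matchings.

Let $h$ be a median of the numbers $h_i$, chosen among them. Then $\sigma(e)\ge1/2$ for $e>h$, so every agent who is not rich satisfies

$$c_i(M\setminus[h])\le2L\qquad\text{and}\qquad h_i\le h+2qL.\tag{4}$$

Some agent with $h_i\ge h$ is not rich. All goods of $[h]$ are large for her, so

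$$\sum_{i\in N}(h-h_i)_+=n\sum_{e\le h}\sigma(e)\le qLn.\tag{5}$$

Use the framework with this $h$ and with $s=k$. Now $Q$ and $t$ are constants. Apply Lemma 5 with $t+1$ types, some possibly empty. Let $\Delta$ bound the number of bundles in a block, and let $P=(k+1)^{t+1}$, which bounds the number of patterns. Define constants, in this order:

$$C_1=\Delta(3q+2t)+1,\qquad C_2=(q+1)C_1+2q^2\Delta+1,$$

$$C_3=2qkPC_2,\qquad G=2+2k(C_2+C_3).$$

**Step 1: buffer zones.** Agent $i$ has a *drop* at $e$ if $e$ and $e+1$ lie in the same interval and have different levels for her. There are at most $Qn$ drops in total. Hence, for some $r\in\{L,GL,\dots,G^{QG-1}L\}$, at most $n/G$ drops have rank in $(r,Gr]$. Note that $L\le r=O(L)$. Define:

- $S$, the goods of $[h]$ of rank at most $r$;
- $F$, the goods of $[h]$ of rank in $(r,Gr]$;
- $W$, the agents with a drop in $F$.

Then $|S|\le tr$, $|S\cup F|\le tGr$ and $|W|\le n/G$. The *types* are $S$ and the sets $I\setminus S$, where $I$ ranges over the intervals. Put $V=C_2r$ and $K=C_3r$.

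**Step 2: the supplier.** At least $n/2-L-n/G\ge n/4$ agents have $h_i\ge h$, are not rich, and lie outside $W$. Classify them by $h_i$ and by the restriction of $\tilde c_i$ to $S\cup F\cup(h,h+2qL]$.

This restriction is a nonincreasing sequence of length $O(L)$ with values in a fixed finite set. Together with (4), this shows that there are $L^{O(1)}$ classes. So some class $U$ has at least $qK$ members. Let $h_*$ be their common value of $h_i$. Let $R$ be the $K$ lightest members of $U$, so that $\lambda(R)\le\varepsilon$.

Put $g=\lceil\sqrt n\rceil$ and

$$X=M\cap\{h+g,h+2g,\dots\},\qquad T=M\setminus([h_*]\cup X).$$

The *supplier* $u$ is a member of $U$ that minimizes $c_u(T)$. By (4) and (1), $X$ is disjoint from $[h_*]$, and $c_u(X)\le2L/g\le\varepsilon$.

Take $|H|=qC_1r$. Let $N'$ consist of the agents outside $R\cup H$ who are not rich and satisfy $h-h_i\le n/(2q\Delta)$. By (5), these two conditions exclude at most $(1+2q^2\Delta)L$ agents.

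**Step 3: blocks and options.** For $i\in N'\cup\{u\}$, build a partition $B'_{i1},\dots,B'_{in}$ of $[h]$ into bundles of size at most $k$. Start with the large goods of each $B_{ij}\cap[h]$. Then place the goods of $(h_i,h]$ wherever there is room, which is possible since $h\le kn$. For the supplier, $B'_{uj}=B_{uj}\cap[h]$.

Block-match the partition of each $i\in N'$ with that of $u$. For each shape $\beta$, fix a listing of the patterns on agent $i$'s side, the same for all $i$. Give each index $j$ of agent $i$ a *label* $(\beta,b)$, where $\beta$ is the shape of its block and $B'_{ij}$ has the $b$-th listed pattern. Do this so that each block carries each label of its shape exactly once.

Call $j$ *bad* for $i$ if at least one of the following holds:

- $B_{ij}$ meets $(h_i,h]$;
- $c_i(B_{ij}\setminus[h])>\varepsilon$;
- $B'_{ij}$ meets $S$;
- $i\in W$ and $B'_{ij}$ meets $F$.

If $j$ is not bad, then $B'_{ij}\supseteq B_{ij}\cap[h]$, and the rest of $B_{ij}$ is worth at most $\varepsilon\mu_i\le\varepsilon$. So $c_i(B'_{ij})\ge1-\varepsilon$ and $v_i(B'_{ij})\ge v_i(B_{ij})-\varepsilon$.

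Agent $i\in N'$ chooses $j$ uniformly. If its block contains a bad index, her option is *void* and $D_i=\emptyset$. Otherwise her option is $D_i=B'_{ij}$ together with the label of $j$. By (4),

$$\Pr[i\text{ is void}]\le\frac\Delta n\Big((h-h_i)_++2qL+tr+tGr\cdot\mathbf 1_{i\in W}\Big).\tag{6}$$

The right side is at most $\varepsilon$ by the definition of $N'$, which gives the inequality in (b). Summing (6), and using (5) and $|W|\le n/G$, shows that the expected number of void agents is at most $\Delta(3q+2t)r$. This coefficient of $r$ does not depend on $G$, which is why the constants can be chosen in the order above.

**Step 4: rounding to whole blocks.** Blocks are voided as a whole, so all labels of a shape $\beta$ are held by the same expected number $z_\beta$ of agents. This number is $1/n$ times the total number of nonvoid blocks of shape $\beta$.

Let $n_p$ count the supplier's bundles $B'_{uj}$ of pattern $p$. Let $x_\beta(p)$ be the multiplicity of $p$ on the supplier's side of $\beta$. The blocks of any one agent use each supplier bundle once. Therefore

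$$\sum_\beta z_\beta\,x_\beta(p)\le\frac{|N'|}{n}\,n_p\le\Big(1-\frac Kn\Big)n_p.\tag{7}$$

Apply Lemma 7. The statistics are the score, the number of void agents, and the number of agents holding each label. At most $d_0=O(\log n)$ agents are unsettled. Each label of $\beta$ is therefore held by between $z_\beta-d_0$ and $z_\beta$ settled agents.

Let $z'_\beta$ be the least of these counts over the labels of $\beta$. Select $z'_\beta$ settled agents with each label of $\beta$. The selected agents will be the served ones.

At most $\Delta(3q+2t)r+O(\log n)\le C_1r=\varepsilon|H|$ agents of $N'$ are not selected. Adding $H$ and the agents excluded in Step 2, there are at most $C_2r=V$ leftover agents.

The patterns of the selected agents form $z'_\beta$ whole blocks of each shape $\beta$. For each pattern $p$, delete $\sum_\beta z'_\beta x_\beta(p)$ supplier indices of pattern $p$. This is possible by (7). Call the remaining indices the *pool*. By (7) and the definition of a shape:

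1. The pool has exactly one index for each agent who is leftover or in $R$. Its size is thus at most $V+K$.
2. The pool has at least $Kn_p/n$ indices of each pattern $p$.
3. If the pool bundles contain $a_I$ goods of $I\setminus S$, then the selected agents make exactly $|I\setminus S|-a_I$ requests in $I$.

*Reserve* the first $a_I$ goods of $I\setminus S$, for each interval $I$. Since $r+a_I\le r+k(V+K)=Gr/2$, all reserved goods lie in $F$.

**Step 5: serving the selected agents.** We use the unreserved goods of $[h]\setminus S$. Fix an interval $I$. By property 3, the deadline condition holds for $I$ itself.

A deadline other than the last good of $I$ is a drop of the requesting agent. Its rank exceeds $Gr$: a selected agent in $W$ requests nothing in $S\cup F$, while any other selected agent requests nothing in $S$ and has no drop in $F$.

It remains to check initial segments of length $y$ with $Gr<y<|I|$. Such a segment contains at most $y/2$ deadlines, by Lemma 7(2). It contains at least $y-Gr/2\ge y/2$ available goods. So all requests can be met, and (c) holds.

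**Step 6: leftover agents.** Call a pattern $p$ *common* if $n_p\ge Vn/K=n/(2qkP)$. By property 2, the pool has at least $V$ indices of each common pattern. The supplier's bundles of all other patterns together contain at most $\varepsilon n/2$ goods. Let $Z$ consist of these goods and $S\cup F$.

Each leftover agent $i$ finds an index $j$ of common pattern that maximizes $v_i(B'_{uj}\setminus(S\cup F))$. This maximum is at least $v_i([h]\setminus Z)/n$. She takes an unused pool index of the same pattern, and receives $|B'_{uj}\cap(I\setminus S)|$ reserved goods from each interval $I$. Reserved goods precede all goods of $I\setminus(S\cup F)$, so she gets at least that maximum.

In addition, deal out $X$ in round-robin order into $V$ piles, and give one pile to each leftover agent. By (1), a pile is worth at least

$$\sum_{a\ge1}v_i(h+aVg)\ge\frac{v_i(M\setminus[h+Vg])}{Vg}\ge\frac{v_i(M\setminus[h+Vg])}{n}.$$

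Since $|Z|+Vg\le\varepsilon n/2+tGr+Vg\le\varepsilon n$, her whole bundle is ample. This is (d).

**Step 7: the agents of $R$.** Assign the remaining $K$ pool indices to the agents of $R$. Agent $i$ with index $j$ receives:

- the goods of $B_{uj}$ in $S\cup(h,h_*]$;
- $|B_{uj}\cap(I\setminus S)|$ reserved goods from each interval $I$;
- a part of $T$ given by Lemma 4, with share $c_u(B_{uj}\cap T)/c_u(T)$ (zero if $c_u(T)=0$).

The reserved goods suffice exactly, and $S$, $(h,h_*]$ and $T$ have not been used before.

Since $u\notin W$, a reserved good of $I$ has $\tilde c_u$-value at least that of every good in $I\setminus S$. Also, $\tilde c_i=\tilde c_u$ on $S\cup F\cup(h,h_*]$, and $|B_{uj}\cap[h_*]|\le k$. By (3), the first two parts together have $c_i$-value at least $(1-\varepsilon)c_u(B_{uj}\cap[h_*])-\varepsilon$.

All goods of $T$ are small for $i$, and $c_i(T)\ge c_u(T)$. So the third part has $c_i$-value at least $c_u(B_{uj}\cap T)-\varepsilon$. Altogether,

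$$c_i(A_i)\ge(1-\varepsilon)\,c_u(B_{uj}\setminus X)-2\varepsilon\ge(1-\varepsilon)^2-2\varepsilon\ge1-4\varepsilon.$$

This is (a).

Lemma 8 now applies in both cases. For fixed $q$ the set of shapes is fixed, and the construction uses only greedy steps, bipartite matchings and one linear program of polynomial size. This proves Proposition 6, and hence Theorem 1. ∎

## 5. Exact proportionality: proof of Theorem 2

It suffices to prove that every ordered instance has a $2/3$-MMS allocation with

$$\sum_iv_i(A_i)\ge\sum_i\mathrm{PS}_i.\tag{8}$$

Indeed, applying this to the valuations $\lambda_iv_i$ verifies the minimax condition for every positive $\lambda$. There are finitely many allocations, so the condition follows for all $\lambda$ by taking limits. By the same limiting argument and continuity of the MMS, we may assume that $m\ge n$ and that all values are positive.

Call goods $1,\dots,n$ *seeds*. A *bag* is a set of goods containing exactly one seed.

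**Lemma 9.** Let $v$ be an ordered valuation with maximin share 1. Consider fewer than $n$ disjoint bags, each satisfying $v(A\setminus\{e\})\le2/3$ for every non-seed $e\in A$. Then some bag disjoint from all of them is worth more than $2/3$.

*Proof.* Suppose not. Put one unused seed and all unused non-seeds into a *poor* bag, which is worth at most $2/3$. Make each other unused seed a bag by itself. We now have a partition of $M$ into $n$ bags that all satisfy the hypothesis.

We define weights on goods and a number $\Omega$ such that every bag weighs at most $\Omega$, the poor bag weighs less, and every set worth at least 1 weighs at least $\Omega$. This contradicts the existence of an MMS partition.

Let $x=v(n)$, and note that $x\le2/3$. If $x\le1/3$, every bag is a singleton or is worth at most 1. The weights $\min\{v(e),1\}$ then work, with $\Omega=1$.

Suppose $x>1/3$. Put $\varphi(y)=\frac13+(1-2y)_+$ and $\Omega=\frac13+\varphi(x)\le1$. A good of value $y$ has weight

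- $\min\{y,1/3\}$ if it is not a seed;
- $\Omega-\varphi(y)$ if it is a seed and $y\le2/3$;
- $\Omega$ if it is a seed and $y>2/3$.

*Bags.* A bag whose seed is worth more than $2/3$ is a singleton. Consider a bag whose seed is worth $y\le2/3$. A single non-seed weighs at most $1/3\le\varphi(y)$. If there are two or more non-seeds, of total value $z$, then deleting the smallest shows that $z/2\le2/3-y$. Hence $z\le4/3-2y\le\varphi(y)$. In the poor bag, the non-seeds are worth at most $2/3-y<1/3\le\varphi(y)$.

*Sets worth at least 1.* We may assume that the set has no good worth more than $2/3$. Goods worth at most $1/3$ weigh their value. Call a good *medium* if its value $y$ lies in $(1/3,2/3]$. Seeds have $y\ge x$, non-seeds have $y\le x$, and $\varphi$ is nonincreasing. So a medium good weighs $\max\{1/3,\ \Omega-\varphi(y)\}$. There are three cases.

- With no medium good, or with at least three, the set weighs at least $1\ge\Omega$.
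- With one medium good, of value $y$, it weighs at least $\Omega-\varphi(y)+(1-y)\ge\Omega$.
- With two medium goods, the larger of value $y$, it weighs at least $\Omega-\varphi(y)+\frac13+(1-2y)_+=\Omega$. ∎

Put $\tau_i=\frac23\mathrm{MMS}_i$. For a vector $w\in\mathbb R^N$, define the *price* of a set $B$ as

$$p(B)=\max_{i\in N}\,(v_i(B)-w_i).$$

A *state* consists of a vector $w\ge\tau$, a set $I\subseteq N$, and disjoint bags $(A_i)_{i\in I}$, such that:

1. $w_i=\tau_i$ for $i\notin I$;
2. $v_i(A_i)-w_i=p(A_i)\ge0$ for $i\in I$;
3. $p(A_i\setminus\{e\})\le0$ for every $i\in I$ and every non-seed $e\in A_i$.

The set of states is compact, and it contains the state with $w=\tau$ and $I=\emptyset$. Choose a state that lexicographically maximizes

$$\Big(|I|,\ \sum_{i\in N}w_i,\ \sum_{i\in I}p(A_i)\Big).$$

We claim that $I=N$. Otherwise, conditions 1 and 3 let us apply Lemma 9 to an agent outside $I$. This gives a bag of positive price that is disjoint from the allocated bags. Let $B$ be an inclusion-minimal such bag. By minimality, it satisfies condition 3.

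Form a directed graph on the agents, the allocated bags and $B$. Each bag points to all agents who attain the maximum in its price. Each agent of $I$ points to her own bag. To *shift* along a simple path from $B$ is to give each agent on the path the bag that precedes her. There are three possibilities.

- **An agent outside $I$ is reachable from $B$.** Shifting along a path to her gives a state with larger $|I|$.
- **A bag of price zero is reachable.** Shift along a path to it, and release that bag. This preserves $I$ and $w$, and raises the sum of prices by $p(B)>0$.
- **Neither holds.** Raise $w_i$ by the same small amount for all reachable agents. They form a nonempty subset of $I$. All maximizers of a reachable bag are reachable, so they remain maximizers and its price stays positive. The holder of an unreachable bag is unreachable, so she remains a maximizer at the same price. No price rises, so condition 3 persists. We obtain a state with larger $\sum_iw_i$.

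Each possibility contradicts maximality, so $I=N$.

Since $v_i(A_j)\le w_i+p(A_j)$ for all $i$ and $j$,

$$\frac1n\sum_{i,j}v_i(A_j)\le\sum_iw_i+\sum_jp(A_j)=\sum_iv_i(A_i).$$

Give each unallocated good to an agent who values it most. The resulting allocation satisfies (8), and $v_i(A_i)\ge w_i\ge\tau_i$ for every $i$. ∎

## 6. The barrier: proof of Theorem 3

Choose $\eta>0$ with $11+2\eta<12\rho$, and let $k=\lfloor n/3\rfloor$. There are $n-1$ *ordinary* agents with valuation $u$ and one *special* agent with valuation $v$. There are five kinds of goods, each named by an auxiliary *size*.

| Size | 1 | 2 | 3 | 4 | 6 |
|---|---|---|---|---|---|
| Copies | $2k$ | $3k$ | $2k$ | $k$ | $n-3k$ |
| $u$ | $1$ | $4$ | $6+\eta$ | $10+2\eta$ | $12+2\eta$ |
| $v$ | $1$ | $2$ | $4$ | $5$ | $7$ |

Make each good of size 6 a bundle by itself. The other goods can be split into $k$ copies each of $\{4,1,1\}$, $\{2,2,2\}$ and $\{3,3\}$, so $\mathrm{MMS}_u\ge12$. They can also be split into $2k$ copies of $\{3,2,1\}$ and $k$ copies of $\{4,2\}$, so $\mathrm{MMS}_v\ge7$.

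Consider any $\rho$-MMS allocation. A bundle of total size at most 5 has $u$-value at most $11+2\eta<12\rho$ and $v$-value at most $6<7\rho$. So every bundle has size at least 6. The total size of all goods is $6n$. Hence all goods are allocated, and every bundle has size exactly 6.

The bundles of size 6 with an odd number of 3s are $\{3,2,1\}$ and $\{3,1,1,1\}$. Neither is acceptable to an ordinary agent. The total number of 3s is even, so the special agent also holds an even number of them.

A bundle of size 6 made only of 1s and 2s has $v$-value 6, which is too little. So the special agent holds $\{3,3\}$, $\{4,2\}$, $\{4,1,1\}$ or $\{6\}$. In each case her bundle has $u$-value at least $b:=12+2\eta$.

We have $u(M)=nb-2\eta k$. In any ex-post $\rho$-MMS lottery, some ordinary agent therefore has expected value at most

$$b-\frac{2\eta k}{n-1}=\mathrm{PS}_u-\frac{2\eta k}{n(n-1)}\le\mathrm{PS}_u-\frac{\eta}{2n},$$

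where we used $k/(n-1)\ge1/4$. Since $\mathrm{PS}_u<13$, the theorem holds with $\gamma=\eta/26$. ∎

The same agent has expected value at most $b-\eta/2$, while she values the special agent's bundle at $b$ or more in every outcome. Thus Theorem 1 also cannot be strengthened to ex-ante $(1-o(1))$-envy-freeness.
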